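\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title[On J\'onsson models of arithmetic]{On J\'onsson models of arithmetic and lattices of elementary submodels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{mth}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\res}{\upharpoonright}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Lt}{Lt}
\begin{document}
\begin{abstract}
An uncountable model is J\'onsson if it has no proper elementary submodel of its own cardinality.
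J\'onsson models of Peano arithmetic of cardinality $\aleph_1$ have been known since the 1970s.
They realize uncountably many types, and Kossak asked whether there is one that realizes only countably many.
We prove in $\ZFC$ that every completion of Peano arithmetic has such a model, and that it has one in every uncountable cardinality which is not a J\'onsson cardinal.
The models come from a representation theorem for lattices of elementary submodels of uncountable models, which is proved with normed creatures.
We also show that, consistently, some $\aleph_1$-algebraic lattice is not the lattice of elementary submodels of any model of arithmetic.
So Mills' characterization of the distributive case cannot be extended in $\ZFC$ to all lattices.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
Peano arithmetic ($\PA$) has definable Skolem functions.
The elementary submodels of a model of $\PA$ therefore record exactly which of its elements can be defined from which others.
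The study of these submodels goes back to Gaifman~\cite{gaifman} and Paris, and accounts of it are given in \cite{ks} and \cite{ak}.
At one extreme are the models generated by indiscernibles, which realize few types and have many large submodels.
At the other extreme are the models that are generated by each of their large subsets.

\begin{Def}
An uncountable structure $N$ for a countable language is a \emph{J\'onsson model} if it has no proper elementary submodel of cardinality $|N|$.
An uncountable cardinal $\kappa$ is a \emph{J\'onsson cardinal} if there is no J\'onsson model of cardinality $\kappa$ in any countable language.
\end{Def}

J\'onsson cardinals are a large cardinal notion.
No successor of a regular cardinal is J\'onsson, and there are no J\'onsson cardinals at all unless $0^{\#}$ exists (see \cite{kanamori}).

Knight and Paris showed independently that every completion of $\PA$ has a J\'onsson model of cardinality $\aleph_1$ (see \cite[Section 2]{ak}).
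One takes the union of a chain $\langle M_\alpha : \alpha < \omega_1 \rangle$ in which every element of $M_{\alpha+1} \setminus M_\alpha$ generates the whole of $M_{\alpha+1}$.
Such a chain cannot be continued past $\omega_1$, because a finitely generated model is countable.
Its union also realizes $\aleph_1$ types.
This follows from Ehrenfeucht's lemma~\cite{ehr}, which says that if $b \neq a$ is definable from $a$, then $a$ and $b$ have different types.
The following problem is posed in \cite[Section 5]{kossak}.

\begin{Question}[Kossak] \label{q:main}
Is there an uncountable J\'onsson model of $\PA$ that realizes only countably many complete types?
\end{Question}

We answer Question \ref{q:main} positively, and we determine all the cardinalities in which such models exist.

\begin{mth}
Let $T$ be a completion of $\PA$, and let $\kappa$ be an uncountable cardinal that is not a J\'onsson cardinal.
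Then $T$ has a J\'onsson model of cardinality $\kappa$ that realizes only countably many complete types.
\end{mth}

The hypothesis on $\kappa$ is necessary by definition.
We are not aware of any earlier J\'onsson model of $\PA$ of cardinality greater than $\aleph_1$, even with no restriction on its types.

\begin{Cor}
An uncountable cardinal $\kappa$ is a J\'onsson cardinal if and only if every model of $\PA$ of cardinality $\kappa$ has a proper elementary submodel of cardinality $\kappa$.
\end{Cor}

We obtain our models by prescribing all of their elementary submodels in advance.
For $M \preccurlyeq N \models \PA$, let $\Lt(N/M)$ be the lattice of all $N'$ with $M \preccurlyeq N' \preccurlyeq N$, and let $\Lt(N)$ be the lattice of all elementary submodels of $N$.

\begin{Def}
An algebraic lattice is \emph{$\aleph_1$-algebraic} if each of its compact elements has only countably many compact elements below it.
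\end{Def}

The compact elements of $\Lt(N)$ are the finitely generated submodels, so $\Lt(N)$ is $\aleph_1$-algebraic.
The general lattice problem asks which lattices have the form $\Lt(N)$ (see \cite[Section 7]{kossak}).
Mills~\cite{mills} proved that every distributive $\aleph_1$-algebraic lattice does.
For infinite nondistributive lattices, the strongest result reported in \cite{ak} is a theorem of Schmerl~\cite{schmerl10}.
It applies to algebraic lattices that have countably many compact elements and are bounded in McKenzie's sense.
For the Main Theorem we need lattices with arbitrarily many compact elements.

\begin{Theorem} \label{thm:lattices}
Let $M$ be a countable nonstandard model of $\PA$, and let $L$ be an $\aleph_1$-algebraic lattice.
Suppose that one of the following holds:
\begin{enumerate}
\item each compact element of $L$ has finitely many compact elements below it;
\item $L$ has at most $\aleph_1$ compact elements.
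\end{enumerate}
Then $M$ has a cofinal elementary extension $N$ with $\Lt(N/M) \cong L$.
In case (1), $N$ can be chosen to realize only countably many types over $M$.
\end{Theorem}

Case (1) is the one used for the Main Theorem.
Case (2), applied to a prime model $M$, characterizes the lattices $\Lt(N)$ with $|N| \leq \aleph_1$.
It is natural to expect that every $\aleph_1$-algebraic lattice can be represented.
Our last result shows that this is not provable.

\begin{Theorem} \label{thm:negative}
It is consistent with $\ZFC + \CH$ that there is an $\aleph_1$-algebraic lattice with $\aleph_4$ compact elements that is not isomorphic to $\Lt(N/M)$ for any $M \preccurlyeq N \models \PA$ with $M$ countable.
In particular, this lattice is not of the form $\Lt(N)$.
\end{Theorem}

The situation resembles the one for initial segments of the Turing degrees, where Abraham and Shore~\cite{as} proved a positive theorem at $\aleph_1$ and Groszek and Slaman~\cite{gs} found a consistent counterexample above it.

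Our method is adapted from the embedding of $\mathcal{P}(\omega)/\mathrm{FIN}$ into the P-points by Raghavan and Shelah~\cite{rs}.
They approximate a system of ultrafilters and Rudin-Keisler maps by creatures, which are finite systems of sets and projections.
The norm of a creature counts the number of times it can be shrunk to meet a requirement.
A Ramsey theorem supplies creatures of large norm, and the creatures are shifted as more of the index set comes into view.
We follow this plan with types in place of ultrafilters and Skolem functions in place of Rudin-Keisler maps.
The creatures of \cite{rs} are Cartesian products, which suit a Boolean algebra.
In a J\'onsson model with few types, several elements must be able to define together something that none of them defines alone.
So our creatures carry binary operations, and we replace the product Ramsey theorem by a theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn}.

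Two further debts should be recorded.
The use of structural Ramsey theory to control the types realized in a large model of $\PA$ is due to Abramson and Harrington~\cite{ah}.
Iterated canonization followed by overspill is the idea behind Schmerl's CPP representations (see \cite[Chapter 4]{ks}).

The following conventions are used throughout.
A \emph{semilattice} is a join-semilattice $K$ with a least element $0$, and $K^+ = K \setminus \{0\}$.
It is \emph{lower finite} if its principal ideals are finite.
Every algebraic lattice is isomorphic to the lattice of ideals of its semilattice of compact elements.
If $M \preccurlyeq N$ and $X \subset N$, then $M(X)$ is the elementary submodel generated by $M \cup X$.
The symbol $\subset$ allows equality.

\section{The construction} \label{sec:main}
Given a semilattice $K$, we will adjoin to $M$ an element $x_s$ for each $s \in K^+$.
We want $x_t$ to be definable from $x_s$ exactly when $t \leq s$, and we want every new element to be interdefinable with some $x_s$.
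We begin with the finite objects that approximate the family of all the $x_s$.

\begin{Def}
Let $n \in \omega$.
An \emph{$n$-structure} is a linearly ordered set $u$ together with functions $\varphi_i : u \times u \to [u]^{<\omega}$, for $i < n$.
An \emph{$n$-creature} is a finite $n$-structure.

A set $X \subset u$ is \emph{closed} if $\varphi_i(x,y) \subset X$ for all $x, y \in X$ and $i < n$.
A closed set is regarded as an $n$-structure.
The least closed set including $X$ is $\cl(X)$.
An \emph{embedding} of one $n$-structure into another is a strictly increasing map $e$ such that $e[\varphi_i(x,y)] = \varphi_i(e(x), e(y))$ for all $x$, $y$, and $i < n$.
Its range is closed, and is called a \emph{copy} of its domain.
\end{Def}

Two embeddings that agree at $x$ and $y$ map the finite set $\varphi_i(x,y)$ increasingly onto the same set, so they agree on it.
Hence
\begin{equation} \label{eq:rigid}
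\text{an embedding of $\cl(X)$ is determined by its restriction to $X$.}
\end{equation}

Suppose that finitely many $n$-creatures intersect pairwise in a common closed substructure $Z$, possibly empty.
A \emph{free amalgam} of them over $Z$ is their union, with any linear order extending the given ones, and with $\varphi_i(x,y) = \emptyset$ whenever $x$ and $y$ do not lie together in one of the given creatures.
Each of the given creatures is closed in the amalgam.

We use the following theorem from \cite{hn}.
The formulation with set-valued functions is \cite[Theorem 2.1]{ehn}.

\begin{Theorem}[Hubi\v{c}ka and Ne\v{s}et\v{r}il] \label{thm:hn}
For all $n$-creatures $A$ and $B$ and every positive integer $k$, there is an $n$-creature $C$ with the following property.
Whenever the copies of $A$ in $C$ are colored with $k$ colors, there is a copy of $B$ in $C$ in which all copies of $A$ have the same color.
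\end{Theorem}

We need a version of Theorem \ref{thm:hn} for arbitrary equivalence relations.
Fix $n$ for the next two lemmas.
Since $n$-creatures can be amalgamated, they have a Fra\"{\i}ss\'e limit $\FF$.
This is a countable $n$-structure in which finite sets have finite closures, and every isomorphism between finite closed sets extends to an automorphism.
If a finite closed $X \subset \FF$ is also a closed substructure of an $n$-creature $u$, then $u$ embeds into $\FF$ over $X$.
Let $G$ be the automorphism group of $\FF$, and let $G_X$ be the pointwise stabilizer of $X$.
The next lemma is an ordered variant of a known property of free amalgamation classes (compare \cite{mt}).

\begin{Lemma} \label{lem:stab}
Let $X, Y \subset \FF$ be finite and closed, and let $Z = X \cap Y$.
If a subgroup $H$ of $G$ includes $G_X$ and $G_Y$, then it includes $G_Z$.
\end{Lemma}
\begin{proof}
We may assume that $X \neq Z$.
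Consider the embeddings of $X$ into $\FF$ that are the identity on $Z$.
These are the maps $g \res X$ with $g \in G_Z$.
Put $g \res X \approx g' \res X$ if $g^{-1}g' \in H$.
As $G_X \subset H$, this is a well-defined $G_Z$-invariant equivalence relation.
It suffices to show that it has only one class.

Say that $e'$ \emph{follows} $e$ if $e[X] \cup e'[X]$ is closed and is a free amalgam of $e[X]$ and $e'[X]$ over $Z$, in which $e'(x)$ is the immediate successor of $e(x)$ for every $x \in X \setminus Z$.
Any two such pairs $(e, e')$ are isomorphic over $Z$, and hence conjugate under $G_Z$.

We first check that $e \approx e'$ whenever $e'$ follows $e$.
It is enough to do this for one pair.
Let $W = \cl(X \cup Y)$.
Form a free amalgam over $Y$ of $W$ and a second copy $\{w' : w \in W\}$ of $W$, placing $w'$ immediately after $w$ for each $w \in W \setminus Y$.
Embed this amalgam into $\FF$ over $W$, and extend the map $w \mapsto w'$ to some $g \in G_Y$.
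Since $X \setminus Z$ is disjoint from $Y$, the map $g \res X$ follows the identity map on $X$.
The two maps are equivalent because $g \in H$.

Now let $e$ and $e'$ be arbitrary, and let $V = \cl(e[X] \cup e'[X])$.
Identify the ordered set $V$ with a set of real numbers.
Choose $\delta > 0$ smaller than the distance between any two points of $V$.
Choose an even $k \geq 2$ such that $|e'(x) - e(x)| < k\delta/4$ for all $x \in X$.
For $j \leq k$ define $p_j : X \to \mathbb{R}$ by
\[
p_j(x) = e(x) + \frac{j}{k}\bigl(e'(x) - e(x)\bigr) +
\begin{cases}
\delta/2 & \text{if $j$ is odd and $x \notin Z$,} \\
0 & \text{otherwise.}
\end{cases}
\]
Each $p_j$ is strictly increasing and fixes $Z$.
For even $j$, the values of $p_j$ are more than $\delta$ apart.
For odd $j$ and $x \in X \setminus Z$, we have $0 < p_j(x) - p_{j \pm 1}(x) < \delta$.
These properties survive small perturbations.
So we may assume that the points $p_j(x)$, for $0 < j < k$ and $x \in X \setminus Z$, are distinct and lie outside $V$.

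For $0 < j < k$, use $p_j$ to make $p_j[X]$ into a copy of $X$.
Take the free amalgam over $Z$ of $V$ and all these copies, ordered as a set of reals, and embed it into $\FF$ over $V$.
Each $p_j$ with $j$ odd then follows both $p_{j-1}$ and $p_{j+1}$.
Therefore $e = p_0 \approx p_1 \approx \dotsb \approx p_k = e'$.
\end{proof}

\begin{Def}
Let $A$ be an $n$-creature and let $s \in A$.
An equivalence relation $E$ is \emph{canonical for $(A,s)$} on an $n$-structure $u$ if there is $D \subset A$ such that for all embeddings $e, e' : A \to u$,
\[
e(s) \mathrel{E} e'(s) \iff e \res D = e' \res D.
\]
\end{Def}

Note that $E$ is then also canonical for $(A,s)$ on every closed subset of $u$.

\begin{Lemma} \label{lem:canon}
Let $A$ and $B$ be $n$-creatures and let $s \in A$.
There is an $n$-creature $C$ such that every equivalence relation on $C$ is canonical for $(A,s)$ on some copy of $B$.
\end{Lemma}
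\begin{proof}
Call an equivalence relation on an $n$-structure \emph{bad} if it is canonical for $(A,s)$ on no copy of $B$.
Suppose that every $n$-creature carries a bad relation.
Write $\FF$ as an increasing union of finite closed sets $B_k$.

Fix $k$.
An equivalence relation on a creature colors each copy of a closed set $X \subset B_k$ by the equivalence relation that it induces on $X$.
Apply Theorem \ref{thm:hn} once for each such $X$, take a bad relation on the resulting creature, and restrict it to a homogeneous copy of $B_k$.
This gives a bad relation $E_k$ on $B_k$ that is preserved by all isomorphisms between closed subsets of $B_k$.
Let $E$ be the pointwise limit of a convergent subsequence of the $E_k$.
Then $E$ is a bad $G$-invariant equivalence relation on $\FF$.

We may assume that $A$ is a closed subset of $\FF$.
The set $H = \{g \in G : g(s) \mathrel{E} s\}$ is a subgroup that includes $G_A$.
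Let $D \subset A$ be a closed set of least size with $G_D \subset H$.
If $h \in H$, then $G_{h[D]} = h G_D h^{-1} \subset H$, and so $G_{D \cap h[D]} \subset H$ by Lemma \ref{lem:stab}.
By minimality $h[D] = D$.
Since $h$ preserves the order, $h \in G_D$.
Thus $H = G_D$, and for all $g, g' \in G$,
\[
g(s) \mathrel{E} g'(s) \iff g^{-1}g' \in G_D \iff g \res D = g' \res D.
\]
Every embedding of $A$ into $\FF$ extends to a member of $G$.
So $E$ is canonical for $(A,s)$ on $\FF$, which contains a copy of $B$.
This is a contradiction.
\end{proof}

Each time we shrink a creature, we also equip it with one more operation.
This takes the place of the shifting in \cite{rs}.

\begin{Def} \label{def:norm}
If $v$ is a $k$-structure and $n \leq k$, then $v \res n$ is the $n$-structure obtained by forgetting the $\varphi_i$ with $i \geq n$.
For an $n$-creature $u$, let $\Sigma(u)$ be the set of all $(n+1)$-creatures $v$ such that $v \res n$ is a closed substructure of $u$.

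The relation $\nor(u) \geq m$ is defined by recursion on $m$, for all $n$ and all $n$-creatures $u$ at once.
It always holds for $m = 0$.
We put $\nor(u) \geq m+1$ if:
\begin{enumerate}
\item[(a)] every $n$-creature with at most $m$ points embeds into $u$; and
\item[(b)] for every equivalence relation $E$ on $u$ there is $v \in \Sigma(u)$ with $\nor(v) \geq m$ such that $E$ is canonical on $v \res n$ for every $(A,s)$, where $A$ is an $n$-creature with at most $m$ points and $s \in A$.
\end{enumerate}
\end{Def}

The norm in \cite{rs} has one clause for deciding sets and another for destroying unwanted reductions.
Clause (b) will do both jobs, and it will also prevent unwanted submodels.

\begin{Cor} \label{cor:norm}
For all $m$ and $n$ there is an $n$-creature $u$ with $\nor(u) \geq m$.
\end{Cor}
\begin{proof}
We use induction on $m$, for all $n$ at once.
The case $m = 0$ is trivial.
Let $v$ be an $(n+1)$-creature with $\nor(v) \geq m$.
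Up to isomorphism there are finitely many $n$-creatures with at most $m$ points.
Let $B$ be a free amalgam over $\emptyset$ of all of them and $v \res n$.
Starting from $B$, apply Lemma \ref{lem:canon} once for each pair $(A,s)$ with $|A| \leq m$.
We get an $n$-creature $u$ such that every equivalence relation on $u$ is canonical for all these pairs on a single copy of $B$.
Clause (a) holds because $B$ embeds into $u$.
For (b), transfer the last operation of $v$ to the copy of $v \res n$ inside that copy of $B$.
So $\nor(u) \geq m+1$.
\end{proof}

We now isolate the semilattices that can be assembled from creatures.

\begin{Def} \label{def:approx}
A semilattice $K$ is \emph{approximable} if there are functions $\varphi_i : K^+ \times K^+ \to [K^+]^{<\omega}$, for $i \in \omega$, such that:
\begin{enumerate}
\item $\bigcup_{i \in \omega} \varphi_i(s,t) = \{r \in K^+ : r \leq s \vee t\}$ for all $s, t \in K^+$;
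\item for every $n$ and every finite $F \subset K^+$, the closure $\cl_n(F)$ of $F$ under the $\varphi_i$ with $i < n$ is finite.
\end{enumerate}
\end{Def}

\begin{Lemma} \label{lem:approx}
Every lower finite semilattice is approximable.
So is every semilattice of cardinality at most $\aleph_1$ whose principal ideals are countable.
\end{Lemma}
\begin{proof}
In the first case let $\varphi_i(s,t) = \{r \in K^+ : r \leq s \vee t\}$ for all $i$.

In the second case write $K$ as the union of a continuous chain $\langle J_\xi : \xi < \omega_1 \rangle$ of countable ideals with $J_0 = \{0\}$.
For each $\xi$, write $J_{\xi+1}^+$ as an increasing union of finite sets $F_{\xi,i}$.
If $s, t \in J_{\xi+1}^+$ are not both in $J_\xi$, let
\[
\varphi_i(s,t) = \{r \in F_{\xi,i} : r \leq s \vee t\}.
\]
Clause (1) is clear.
We prove (2) for $F \subset J_\xi^+$ by induction on $\xi$.
Only the successor step needs an argument.
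If $F \subset J_{\xi+1}^+$ is finite, put $F' = F \cup F_{\xi,n}$.
Then $F' \cup \cl_n(F' \cap J_\xi)$ is finite and closed under the $\varphi_i$ with $i < n$.
\end{proof}

In view of Lemma \ref{lem:approx}, the next result implies Theorem \ref{thm:lattices}.

\begin{Theorem} \label{thm:rep}
Let $M$ be a countable nonstandard model of $\PA$ and let $K$ be an approximable semilattice.
There is a cofinal $N \succcurlyeq M$ such that:
\begin{enumerate}
\item there is an isomorphism $J \mapsto N_J$ from the lattice of ideals of $K$ onto $\Lt(N/M)$, and $|N_J| = |J| + \aleph_0$ for each $J$;
\item some nonstandard $d \in M$ lies below every element of $N \setminus M$;
\item if $K$ is lower finite, then $N$ realizes only countably many types over $M$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We may assume that $K^+ \neq \emptyset$.
Fix a linear order of $K^+$, and fix functions $\varphi_i$ as in Definition \ref{def:approx}.
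If $K$ is lower finite, use the functions from the first case of Lemma \ref{lem:approx}.
For finite $F \subset K^+$ we regard $\cl_n(F)$ as an $n$-creature.

For creatures whose points are natural numbers, Definition \ref{def:norm} is a recursion in which all quantifiers range over explicit finite sets.
So it can be carried out in $\PA$, and $M$ agrees with $\mathbb{N}$ about its standard instances.
By Corollary \ref{cor:norm} and overspill, $M$ contains a nonstandard $m$ and a $0$-creature $u_0$ with $M \models \nor(u_0) \geq m$.
Let $d = \lfloor \sqrt{m} \rfloor$.

Let $\langle f_n : n \in \omega \rangle$ list all functions from $M$ to $M$ that are definable with parameters, each of them infinitely often.
Working in $M$, apply clause (b) to the relation $f_n(x) = f_n(y)$ on $u_n$ to get $u_{n+1} \in \Sigma(u_n)$ with $\nor(u_{n+1}) \geq m - n - 1$.
Thus for every standard $n$-creature $A$ and every $s \in A$ there is $D \subset A$ such that $M$ satisfies
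\begin{equation} \label{eq:canon}
f_n(e(s)) = f_n(e'(s)) \iff e \res D = e' \res D
\end{equation}
for all embeddings $e, e' : A \to u_{n+1} \res n$.
By clause (a), every standard $n$-creature embeds into $u_n$.
Also, every $n$-creature in $M$ with fewer than $m - n - 1$ points embeds into $u_{n+1} \res n$, since we may give it an operation $\varphi_n$ with empty values.

Take new constants $x_s$, for $s \in K^+$.
Add to the elementary diagram of $M$, for each $n$ and each finite $F \subset K^+$, the sentence
\begin{equation} \label{eq:emb}
\text{``the map $s \mapsto x_s$ is an embedding of $\cl_n(F)$ into $u_n$.''}
\end{equation}
If $n \leq k$ and $F \subset F'$, then $\cl_n(F)$ is closed in $\cl_k(F') \res n$, and $u_k \res n$ is closed in $u_n$.
So the sentence for $(k, F')$ implies the sentence for $(n, F)$.
Each single sentence can be satisfied in $M$, and therefore the theory is consistent.

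In a model of it, let $N = M(\{x_s : s \in K^+\})$.
All the $x_s$ belong to the $M$-finite set $u_0$, so $M$ is cofinal in $N$.
By elementarity, \eqref{eq:canon} holds in $N$.
By \eqref{eq:emb} for $n+1$, the map $s \mapsto x_s$ embeds each $\cl_n(F)$ into $u_{n+1} \res n$.
We write $x_F$ for $\{x_s : s \in F\}$.

\begin{Claim} \label{claim:join}
If $0 < t \leq s$, then $x_t \in M(x_s)$.
If $F \subset K^+$ is finite and non-empty, then $M(x_F) = M(x_{\bigvee F})$.
\end{Claim}
\begin{proof}
By \eqref{eq:rigid} and \eqref{eq:emb}, $x_t \in M(x_F)$ whenever $t \in \cl_n(F)$.
By Definition \ref{def:approx}(1), the union of the sets $\cl_n(F)$ is $\{t \in K^+ : t \leq \bigvee F\}$.
Both statements follow.
\end{proof}

In particular, every element of $N$ has the form $f_n(x_s)$.

\begin{Claim} \label{claim:onto}
For every $y \in N \setminus M$ there is $t \in K^+$ with $M(y) = M(x_t)$.
\end{Claim}
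\begin{proof}
Let $y = f_n(x_s)$, and let $D$ satisfy \eqref{eq:canon} for $A = \cl_n(\{s\})$ and $s$.
Then $f_n(e(s))$ and $e \res D$ are definable from each other over $M$, uniformly in the embedding $e : A \to u_{n+1} \res n$.
Taking $e$ to be $r \mapsto x_r$ gives $M(y) = M(x_D)$.
So $D \neq \emptyset$, and $t = \bigvee D$ is as required.
\end{proof}

\begin{Claim} \label{claim:constant}
Suppose that all values of $f_n$ are at most $d$, and let $s \in K^+$.
Then $f_n(x_s) = f_n(e(s))$ for every embedding $e \in M$ of $\cl_n(\{s\})$ into $u_{n+1} \res n$.
\end{Claim}
\begin{proof}
Let $D$ satisfy \eqref{eq:canon} for $A = \cl_n(\{s\})$ and $s$.
In $M$, a free amalgam over $\emptyset$ of $d+2$ copies of $A$ has fewer than $m - n - 1$ points, so it embeds into $u_{n+1} \res n$.
If $D$ were non-empty, then $f_n$ would take $d+2$ different values.
Hence $D = \emptyset$, and the claim follows from \eqref{eq:canon}.
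\end{proof}

\begin{Claim} \label{claim:nonred}
If $s, t \in K^+$ and $t \not\leq s$, then $x_t \notin M(x_s)$.
\end{Claim}
\begin{proof}
Suppose that $x_t = f(x_s)$, where $f$ is definable over $M$.
Let $r = s \vee t$, and choose $n$ with $s, t \in \cl_n(\{r\})$.
Let $\theta(x)$ say that there is an embedding $e : \cl_n(\{r\}) \to u_n$ with $e(r) = x$ and $e(t) = f(e(s))$.
Then $N \models \theta(x_r)$.
Choose $k \geq n$ such that $f_k$ is the characteristic function of $\theta$, and put $A = \cl_k(\{r\})$.

By Claim \ref{claim:constant}, every embedding $e : A \to u_{k+1} \res k$ in $M$ satisfies $\theta(e(r))$.
Its restriction to $\cl_n(\{r\})$ is an embedding into $u_n$, and by \eqref{eq:rigid} it is the only one that sends $r$ to $e(r)$.
So $e(t) = f(e(s))$ for every such $e$.

On the other hand $t \notin \cl_k(\{s\})$, because $t \not\leq s$.
A free amalgam of two copies of $A$ over $\cl_k(\{s\})$ embeds into $u_{k+1} \res k$.
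This gives two embeddings of $A$ that agree at $s$ and differ at $t$, a contradiction.
\end{proof}

For an ideal $J$ of $K$, let $N_J = M(\{x_s : s \in J^+\})$.
By Claims \ref{claim:join} and \ref{claim:nonred}, $x_t \in N_J$ if and only if $t \in J$.
By Claims \ref{claim:join} and \ref{claim:onto}, every member of $\Lt(N/M)$ has the form $N_J$.
The $x_s$ are distinct, so $|N_J| = |J| + \aleph_0$.
This proves (1).

If $y \in N$ and $y \leq d$, then $y = f_n(x_s)$ for some $f_n$ whose values are at most $d$.
So $y \in M$ by Claim \ref{claim:constant}.
This proves (2).

Finally, suppose that $K$ is lower finite.
Then $\cl_n(\{s\}) = \{r \in K^+ : r \leq s\}$ for all $n \geq 1$, and the operations on this set are determined by its semilattice order.
Apply Claim \ref{claim:constant} to the characteristic functions of definable sets.
It shows that the type of $x_s$ over $M$ depends only on the isomorphism type of this finite set, equipped with its semilattice order and its linear order.
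So the $x_s$ realize countably many types over $M$.
Every finite tuple from $N$ is coded by some $f_n(x_s)$, and (3) follows.
\end{proof}

It remains to find a lower finite semilattice all of whose proper ideals are small.
The following observation is elementary and may well be folklore.

\begin{Lemma} \label{lem:jonsson}
Suppose that $\kappa$ is uncountable and is not a J\'onsson cardinal.
Then there is a lower finite semilattice of cardinality $\kappa$ with no proper ideal of cardinality $\kappa$.
\end{Lemma}
\begin{proof}
By the Erd\H{o}s--Hajnal characterization of J\'onsson cardinals (see \cite[Section 8]{kanamori}), there is $c : [\kappa]^{<\omega} \to \kappa$ that maps $[X]^{<\omega}$ onto $\kappa$ for every $X \subset \kappa$ of cardinality $\kappa$.
After relabeling the colors, we may assume that every color is taken on a non-empty subset of each such $X$.
For $X \subset \kappa$ let
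\[
R(X) = \{c(a) : \emptyset \neq a \in [X]^{<\omega} \text{ and } c(a) < \min(a)\}.
\]
Say that $X$ is \emph{$R$-closed} if $R(X) \subset X$.
If $|X| = \kappa$, then $R(X) = \kappa$, because each color $\xi$ is taken on a non-empty finite subset of $X \setminus (\xi+1)$.

Every finite non-empty $F \subset \kappa$ is included in a finite $R$-closed set.
To see this, let $\xi_0 = \max(F)$.
Given $\xi_0 > \dotsb > \xi_j$, let $\xi_{j+1}$ be the largest element below $\xi_j$ of the finite set $F \cup R(\{\xi_0, \dotsc, \xi_j\})$, if there is one.
The process stops after finitely many steps, with a set $X$ that includes $F$.
Suppose that $a \subset X$ and $c(a) < \min(a) = \xi_j$.
Then $c(a) \in R(\{\xi_0, \dotsc, \xi_j\})$, so the process can neither skip $c(a)$ nor stop above it.
Thus $X$ is $R$-closed.

Let $K$ consist of the finite $R$-closed sets, ordered by inclusion.
Intersections of $R$-closed sets are $R$-closed, so $K$ is a lower finite semilattice of cardinality $\kappa$.
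If $J$ is an ideal of cardinality $\kappa$, then $\bigcup J$ is an $R$-closed set of cardinality $\kappa$.
Hence $\bigcup J = \kappa$, and so $J = K$.
\end{proof}

We can now put the pieces together.
True arithmetic needs a little extra care because its prime model is standard.
The device we use for it goes back to Blass~\cite{blass}.

\begin{proof}[Proof of the Main Theorem]
If $T \neq \mathrm{Th}(\mathbb{N})$, let $M$ be the prime model of $T$.
Otherwise let $M$ be a minimal elementary extension of $\mathbb{N}$, that is, a proper one that is generated by each of its nonstandard elements (see \cite{gaifman}).
In both cases $M$ is countable and nonstandard.
Take $K$ from Lemma \ref{lem:jonsson}, and take $N$ and $d$ from Theorem \ref{thm:rep}.
Then $N \models T$, $|N| = \kappa$, and $N$ realizes only countably many types.

Let $N' \preccurlyeq N$ have cardinality $\kappa$.
We first show that $M \subset N'$.
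This is clear if $M$ is prime.
In the other case choose $y \in N' \setminus M$.
Since $d$ generates $M$ and $M$ is cofinal in $N$, there is an increasing function $g$, definable without parameters, such that $g(x) > x$ for all $x$ and $d \leq y \leq g(d)$.
Let $\ell(x)$ be the least $i$ with $x \leq g^i(0)$.
Then $\ell(y)$ is either $\ell(d)$ or $\ell(d) + 1$, and so $\ell(d) \in N'$.
But $\ell(d)$ is a nonstandard element of $M$, so it generates $M$.

It follows that $N' = N_J$ for some ideal $J$ of cardinality $\kappa$.
Therefore $J = K$ and $N' = N$.
\end{proof}

\section{Remarks and open questions} \label{sec:questions}
Approximability says that no finite number of the operations $\varphi_i$ can generate an infinite set from a finite one.
A hypothesis of this kind is needed because a model of $\PA$ can iterate a definable function a nonstandard number of times.
We use this fact to prove Theorem \ref{thm:negative}.

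\begin{Lemma} \label{lem:orbits}
Let $N_0 \preccurlyeq N \models \PA$, where $N_0$ is countable and nonstandard, and let $f : N \to N$ be definable over $N_0$.
Let $Y \subset N$, and suppose that for all $y, z \in Y$:
\begin{enumerate}
\item if $y \neq z$, then $f^i(y) \neq f^i(z)$ for all $i \in \omega$;
\item $\bigcap_{i \in \omega} N_0(f^i(y), f^i(z)) = N_0$.
\end{enumerate}
Then $|Y| \leq 2^{\aleph_0}$.
\end{Lemma}
\begin{proof}
Let $y \in Y$ and let $j \in N_0$ be nonstandard.
Since $f^j(y) = f^{j-i}(f^i(y))$ for every $i \in \omega$, clause (2) gives $f^j(y) \in N_0$.
So $y$ determines a function $j \mapsto f^j(y)$ from $N_0 \setminus \omega$ to $N_0$.
There are only $2^{\aleph_0}$ such functions.

Suppose that distinct $y, z \in Y$ determine the same one.
Let $j \in N$ be least with $f^j(y) = f^j(z)$.
By (1), $j$ is nonstandard.
For each $i \in \omega$, the number $j - i$ is the first time at which the orbits of $f^i(y)$ and $f^i(z)$ agree.
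So $j \in N_0$ by (2).
Then $j - 1 \in N_0 \setminus \omega$ and $f^{j-1}(y) \neq f^{j-1}(z)$, a contradiction.
\end{proof}

Assume $\mathrm{GCH}$ in the ground model $V$, and let $I$ be a set of cardinality $\aleph_4$ disjoint from $\omega_2$.
Force with the partial functions from $I \times \omega_2$ to $\omega_2$ of cardinality at most $\aleph_1$.
This forcing is ${<}\omega_2$-closed and has the $\aleph_3$-chain condition, so it preserves cardinals and $\CH$.
Let $g : I \times \omega_2 \to \omega_2$ be the generic function.

\begin{Lemma} \label{lem:rays}
In $V[g]$, let $c : I \times \omega_2 \to \omega$.
Then there are distinct $a_0, a_1 \in I$, numbers $n_0, n_1 \in \omega$, and $\aleph_2$ pairwise disjoint increasing sequences $\langle \beta_i : i \in \omega \rangle$ from $\omega_2$, each of which satisfies
\begin{equation} \label{eq:ray}
g(a_\epsilon, \beta_i) = g(a_\epsilon, \beta_{i+1}) = \beta_{i+1}
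\quad \text{and} \quad
c(a_\epsilon, \beta_i) = n_\epsilon
\end{equation}
whenever $\epsilon \in 2$ and $i \equiv \epsilon \pmod 2$.
\end{Lemma}
\begin{proof}
For $W \subset I$, let $g_W = g \res (W \times \omega_2)$.
By the chain condition, $V$ contains a sequence $\langle W_a : a \in I \rangle$ of subsets of $I$ of cardinality at most $\aleph_2$ such that $a \in W_a$ and $c(a, \cdot) \in V[g_{W_a}]$.
Take $I_0 \subset I$ of cardinality $\aleph_3$.
Choose $a_1 \in I \setminus \bigcup_{a \in I_0} W_a$, and then choose $a_0 \in I_0 \setminus W_{a_1}$.
Neither $a_0$ nor $a_1$ belongs to $W = W_{a_0} \cap W_{a_1}$.

Work in $V[g_W]$.
For $\epsilon \in 2$, let $\Q_\epsilon$ be the part of the forcing indexed by $W_{a_\epsilon} \setminus W$, and let $\dot{c}_\epsilon$ be a $\Q_\epsilon$-name for $c(a_\epsilon, \cdot)$.
Both posets are countably closed, and $g$ gives a generic filter for $\Q_0 \times \Q_1$.
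Fix $(q_0, q_1) \in \Q_0 \times \Q_1$ and $\alpha < \omega_2$.
We will extend $(q_0, q_1)$ so as to force \eqref{eq:ray} for some $n_0, n_1$ and some increasing sequence above $\alpha$.
This is enough.
By density, such sequences then exist above every $\alpha < \omega_2$.
So there are $\aleph_2$ disjoint ones, and $\aleph_2$ of these have the same $n_0$ and $n_1$.

For $q \in \Q_\epsilon$, let $\Gamma_\epsilon(q, \beta, n)$ be the set of all $\gamma$ with $\beta < \gamma < \omega_2$ such that some extension of $q$ forces $g(a_\epsilon, \beta) = g(a_\epsilon, \gamma) = \gamma$ and $\dot{c}_\epsilon(\beta) = n$.
By $\CH$, a sufficiently large $H(\theta)$ has an elementary submodel $\mathcal{H}$ of cardinality $\aleph_1$ that is closed under $\omega$-sequences and contains all these data.
Let $\delta = \mathcal{H} \cap \omega_2$, which is an ordinal.

Call $S \subset \delta$ \emph{positive} if it meets every $\Gamma \in \mathcal{H}$ with $\delta \in \Gamma$.
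Non-empty final segments of $\delta$ are positive, by elementarity.
A countable union of sets that are not positive is not positive, by the closure of $\mathcal{H}$.
For $q \in \Q_\epsilon \cap \mathcal{H}$, put
\[
S_\epsilon(q, n) = \{\beta < \delta : \delta \in \Gamma_\epsilon(q, \beta, n)\}.
\]
This set can only shrink when $q$ is extended.
The ordinals mentioned in $q$ are bounded below $\delta$, so $\bigcup_n S_\epsilon(q, n)$ includes a non-empty final segment of $\delta$.

We claim that, after extending $q_\epsilon$ inside $\mathcal{H}$, there is $n_\epsilon$ such that $S_\epsilon(q, n_\epsilon)$ is positive for every extension $q \in \mathcal{H}$ of $q_\epsilon$.
Otherwise we could build a decreasing sequence of conditions in $\mathcal{H}$ whose $n$-th term $q$ makes $S_\epsilon(q, n)$ non-positive.
Its union would be a condition $q \in \mathcal{H}$ for which $\bigcup_n S_\epsilon(q, n)$ is not positive, and this is impossible.

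Choose $\beta_0 \in S_0(q_0, n_0)$ above $\alpha$.
Suppose that $i \equiv \epsilon \pmod 2$, and that we have $q_i \in \Q_\epsilon \cap \mathcal{H}$, $q_{i+1} \in \Q_{1-\epsilon} \cap \mathcal{H}$, and $\beta_i \in S_\epsilon(q_i, n_\epsilon)$.
The set $\Gamma_\epsilon(q_i, \beta_i, n_\epsilon)$ belongs to $\mathcal{H}$ and contains $\delta$.
So we can choose
\[
\beta_{i+1} \in \Gamma_\epsilon(q_i, \beta_i, n_\epsilon) \cap S_{1-\epsilon}(q_{i+1}, n_{1-\epsilon}).
\]
By elementarity, some extension $q_{i+2} \in \mathcal{H}$ of $q_i$ forces \eqref{eq:ray} for this $i$.
The pair $\left(\bigcup_i q_{2i}, \bigcup_i q_{2i+1}\right)$ is the required condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
In $V[g]$, let $L$ be the lattice of all $X \subset I \cup \omega_2$ such that $g(a, \beta) \in X$ whenever $a \in X \cap I$ and $\beta \in X \cap \omega_2$.
This is an algebraic lattice.
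Its compact elements are the finitely generated sets, and these are countable.
So $L$ is $\aleph_1$-algebraic and has $\aleph_4$ compact elements.

Suppose that $X \mapsto N_X$ is an isomorphism from $L$ onto $\Lt(N/M)$, where $M$ is countable.
It preserves arbitrary intersections, since these are the meets in both lattices.
Every singleton $\{z\}$ is a compact element of $L$, so we can choose $x_z$ with $N_{\{z\}} = M(x_z)$.
List the binary functions definable over $M$ as $\langle t_n : n \in \omega \rangle$.
The join of $\{a\}$ and $\{\beta\}$ contains $g(a, \beta)$, so there is $c(a, \beta) \in \omega$ with
\[
t_{c(a,\beta)}(x_a, x_\beta) = x_{g(a,\beta)}.
\]
Apply Lemma \ref{lem:rays} to $c$.
The model $N_0 = N_{\{a_0, a_1\}} = M(x_{a_0}, x_{a_1})$ is countable.
It is nonstandard because it properly extends $M$.
Define $f(x) = t_{n_1}(x_{a_1}, t_{n_0}(x_{a_0}, x))$.
For each of the $\aleph_2$ sequences given by the lemma, $f(x_{\beta_{2i}}) = x_{\beta_{2i+2}}$ for all $i$.

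Let $Y$ consist of the elements $x_{\beta_0}$, one for each sequence.
Clause (1) of Lemma \ref{lem:orbits} holds because the sequences are disjoint.
For (2), let $\langle \beta_i \rangle$ and $\langle \gamma_i \rangle$ be two of the sequences, not necessarily distinct.
By \eqref{eq:ray}, for each $i \geq 1$ the set
\[
X_i = \{a_0, a_1\} \cup \{\beta_j, \gamma_j : j \geq 2i\}
\]
belongs to $L$.
Moreover $N_0(f^i(x_{\beta_0}), f^i(x_{\gamma_0})) \subset N_{X_i}$, and $\bigcap_i X_i = \{a_0, a_1\}$.
So (2) holds.
Lemma \ref{lem:orbits} now gives $\aleph_2 = |Y| \leq 2^{\aleph_0}$, which contradicts $\CH$.
\end{proof}

Theorem \ref{thm:negative} is only a consistency result.
We have not found a counterexample in $\ZFC$, and we do not know what happens at $\aleph_2$ and $\aleph_3$.

\begin{Question} \label{q:zfc}
Does $\ZFC$ prove that some $\aleph_1$-algebraic lattice is not of the form $\Lt(N)$?
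Can there be such a lattice with $\aleph_2$ compact elements?
\end{Question}

By Theorem \ref{thm:rep}, any such lattice gives a semilattice with countable principal ideals that is not approximable.
So the first step towards Question \ref{q:zfc} is a purely combinatorial problem.

Our J\'onsson models are cofinal extensions of countable models, while the classical ones are $\omega_1$-like.

\begin{Question}
Is there an $\omega_1$-like J\'onsson model of $\PA$ that realizes only countably many complete types?
\end{Question}

A positive answer along the present lines would seem to need creatures that are unbounded in the ground model, and an infinite version of Lemma \ref{lem:canon} for them.

\end{document}
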